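# Ultimate Squeezing in Post-selected von Neumann Measurements with Superpositions of Orbital-Angular-Momentum Pointer States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a postselected von Neumann measurement can squeeze the coupled quadrature of a superposition of Laguerre-Gaussian (LG) modes. We optimize over all superposition coefficients, couplings, and pre- and postselected states. Vortex modes of a single handedness gain at most 3 dB over a Gaussian pointer, and with a polarization measurement they cannot pass 6.55 dB. Both limits are sharp. The ceiling disappears when all modes up to order $N$ are allowed. For large $N$, one polarization measurement then reaches the relative variance $\pi^2/(9N)$, a factor $9/4$ below the best unmeasured pointer, with success probability 0.64. For fixed $N$ and an observable with many outcomes $d$, the optimum is asymptotic to $\ln d/(\lfloor (N+2)^2/4\rfloor d^2)$. Each law is proved by a lower bound and a matching scheme.

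## I. Introduction

A Laguerre-Gaussian (LG) mode of topological charge $l$ carries orbital angular momentum (OAM) $l\hbar$ per photon [1]. Superpositions of such modes can be prepared with holograms and interferometers [2]. The transverse profile of a beam is a two-mode oscillator, so these superpositions can serve as non-Gaussian pointers in postselected measurements [3].

Turek *et al.* studied individual higher-order modes in this role [4]. Yuanbek, Ren, and Turek then proposed a postselected polarization measurement as a way to optimize a superposition of the $l=0$ and $l=1$ modes [5]. For selected parameters they reported quadrature squeezing, Wigner negativity, and an improved signal-to-noise ratio (SNR). Recent studies apply the method to other families of pointers [6,7]. These works do not determine the best attainable squeezing, or how much of it is owed to the OAM content.

Two special cases have a longer history. A Gaussian pointer is turned into a superposition of coherent states, and such superpositions can approximate squeezed states [8]. The optimum for two components is 3.54 dB [9], and Mraz *et al.* tabulated numerical optima for small numbers of components [10]. A numerically optimized protocol gains 3–4 dB each time that number doubles [11], and Hankel matrices bound the number needed to approximate a given state [12]. Without any measurement, the problem is to squeeze a finite superposition of Fock states [13,14]. To our knowledge, no sharp limit is known when the pointer and the measurement are optimized together.

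In this paper we obtain such limits in three regimes: any number of modes of one handedness, high mode order, and many measurement outcomes. The last result also gives the asymptotic form of the optima of Ref. [10], and the exact factor by which OAM superpositions surpass them.

Section II defines the model. Sections III, IV, and V treat handedness, mode order, and the number of outcomes. Section VI accounts for the postselection loss in the SNR, and Sec. VII concludes. The longer proofs are in the appendices. We set $\hbar$ and the beam size to one. All quoted decimals are values of closed expressions.

## II. Model setup

Let $\hat a$ and $\hat b$ be the annihilation operators of the two transverse modes. Their quadratures are $(\hat X,\hat P)$ and $(\hat Y,\hat P_y)$, each with variance $1/2$ in the Gaussian mode. A pointer has *order at most $N$* if it is a superposition of LG modes with $2m+|l|\le N$, where $m$ is the radial index. Equivalently, its momentum wave function is

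$$
\Psi_i(p,p_y)=q(p,p_y)\,e^{-(p^2+p_y^2)/2},\tag{1}
$$

with $q$ a polynomial of total degree at most $N$. We call the pointer *one-handed* if

$$
|\Psi_i\rangle=\sum_{l=0}^{N}\gamma_l|\phi_l\rangle,\qquad \phi_l\propto(x+iy)^le^{-(x^2+y^2)/2}.\tag{2}
$$

Then $q$ is a polynomial in $p+ip_y$. The pointer of Ref. [5] is the case $N=1$ of Eq. (2).

The coupling is $\hat H=g\hat A\otimes\hat P$, where $\hat A=\sum_{j=1}^d a_j\hat\Pi_j$ has at most $d$ distinct eigenvalues. Preselection on $|\psi_i\rangle$ and postselection on $|\psi_f\rangle$ leave the pointer in the state $K(\hat P)|\Psi_i\rangle$, with the filter

$$
K(p)=\sum_{j=1}^dc_je^{-i\lambda_jp},\qquad c_j=\langle\psi_f|\hat\Pi_j|\psi_i\rangle,\quad\lambda_j=gta_j.\tag{3}
$$

Always $\sum_j|c_j|\le1$. Every list with $\sum_j|c_j|=1$ is realized by giving both states components of modulus $\sqrt{|c_j|}$. The polarization measurement of Ref. [5] has $d=2$, coupling strength $\Gamma$, and

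$$
K(p)\propto\cos(\Gamma p/\sqrt2)-i\langle\hat\sigma_x\rangle_w\sin(\Gamma p/\sqrt2).\tag{4}
$$

Let $\rho(p)=\int|\Psi_i|^2dp_y$. The success probability is $P_s=\int|K|^2\rho\,dp$, and the final density of $\hat P$ is $|K|^2\rho/P_s$. We quantify squeezing by

$$
V[\rho,K]=2\,(\Delta P)^2,\tag{5}
$$

which equals one for the Gaussian mode. Let $V_{N,d}$ be the infimum of $V$ over all filters (3) and all pointers of order at most $N$. Let $V^+_{N,d}$ be the infimum over one-handed pointers. The case $d=1$ amounts to no measurement.

The variance of a mixture is at least the average variance of its components. Therefore

$$
\rho=\int\rho_s\,d\nu(s)\quad\Longrightarrow\quad V[\rho,K]\ge\inf_sV[\rho_s,K].\tag{6}
$$

Taking $s=p_y$ shows that $V_{N,d}$ is already the infimum over single-mode pointers $q(p)e^{-p^2/2}$ with $\deg q\le N$. These are the states of mode $a$ with at most $N$ quanta. By the same argument, mixed states cannot lower $V$.

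Besides these definitions we use Wirtinger's inequality. If $u\in H^1(\mathbb R)$ vanishes outside an open set of measure $S$, then $\|u\|\le(S/\pi)\|u'\|$.

## III. Effects of handedness on quadrature squeezing

### A. Alignment of the coupling

Reference [5] uses the parameters $Q_i=\Delta F_i^2-1/4$, with $\hat F_1=(\hat X+\hat Y)/2$ and $\hat F_2=(\hat P+\hat P_y)/2$. The coupling there acts on mode $a$ only, so mode $b$ stays in the span of $|0\rangle$ and $|1\rangle$.

Condition on the value of $\hat X$ or $\hat P$, and let $n$ be the resulting weight of $|1\rangle$. Every quadrature of mode $b$ then has conditional variance at least $\frac12-n+2n^2\ge\frac38$. For all parameters of that scheme,

$$
Q_i\ge\tfrac14\cdot\tfrac38-\tfrac14=-\tfrac5{32}\approx-0.156.\tag{7}
$$

We instead align the coupling with the diagonal direction. A rotation only changes the phases of LG modes, so both classes of pointers are preserved. The coupled quadrature is then $\sqrt2\hat F_2$, and $Q_2=(V-1)/4$.

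### B. One-handed pointers

**Result 1.** *For all $N$ and $d$,*

$$
V^+_{N,d}\ge\tfrac12V_{0,d},\qquad\lim_{N\to\infty}V^+_{N,d}=\tfrac12V_{0,d}.\tag{8}
$$

To prove this, introduce the circular modes $\hat a_\pm=(\hat a\mp i\hat b)/\sqrt2$, so that $\hat P=(\hat P_++\hat P_-)/\sqrt2$. The state (2) is $|\eta\rangle_+|0\rangle_-$, where $|\eta\rangle$ is any state with at most $N$ quanta. Hence

$$
\rho(p)=\sqrt{2/\pi}\int|\eta(s)|^2\,e^{-2(p-s/\sqrt2)^2}ds.\tag{9}
$$

This is a mixture of Gaussians with half the variance of the Gaussian mode. The family (3) is invariant under shifts and dilations of $p$, so the infimum of $V$ for each component is $V_{0,d}/2$. Equation (6) gives the inequality.

Conversely, choose states $|\eta\rangle$ with $\langle\hat P_+^2\rangle\to0$ as $N\to\infty$; Appendix A constructs them. For any fixed filter, the mass and first two moments of $|K|^2\rho$ converge to those of the component $s=0$. This proves the limit.

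For the polarization measurement we recover the known value of $V_{0,2}$ [9]. Write $|K|^2\propto1+r\cos(\sqrt2\Gamma p+\vartheta)$ with $0\le r\le1$, and put $\epsilon=re^{-\Gamma^2/2}$. Gaussian integration gives

$$
V=1-\Gamma^2\frac{\epsilon(\epsilon+\cos\vartheta)}{(1+\epsilon\cos\vartheta)^2},\qquad\Gamma^2\le2\ln(1/\epsilon).\tag{10}
$$

For $\epsilon\ge1/2$ the fraction is at most $1/[4(1-\epsilon^2)]$, so $1-V\le\frac23\ln2$. For $\epsilon\le1/2$ its maximum is $\epsilon/(1+\epsilon)$. The largest value of $1-V$ is then $2w_0$, where $w_0e^{w_0}=1/e$ and $w_0\approx0.2785$. This exceeds $\frac23\ln2$, so $V_{0,2}=1-2w_0$ and

$$
\inf_NV^+_{N,2}=\tfrac12-w_0\approx0.2215\qquad(6.55\ \text{dB}).\tag{11}
$$

The corresponding value $Q_2\approx-0.195$ lies beyond the bound (7). No weak value, coupling strength, or number of one-handed modes improves on it.

## IV. Effects of the mode order

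The ceiling (11) disappears once all modes of order at most $N$ are admitted.

**Result 2.** *For a single polarization measurement,*

$$
\lim_{N\to\infty}NV_{N,2}=\frac{\pi^2}{9},\qquad\text{whereas}\qquad\lim_{N\to\infty}NV_{N,1}=\frac{\pi^2}{4}.\tag{12}
$$

The second limit concerns the classical problem of Refs. [13,14] and is included for comparison.

Appendix A proves that, for each fixed $d$,

$$
\lim_{N\to\infty}NV_{N,d}=E_d\equiv\inf\frac{\int|\psi'|^2}{\int|\psi|^2},\qquad\psi(z)=\sum_{j=1}^dc_jf(z-\lambda_j)\not\equiv0.\tag{13}
$$

The infimum runs over complex $c_j$, real $\lambda_j$, and $f\in H^1(\mathbb R)$ supported in an interval of length 2. Wirtinger's inequality gives $E_1=\pi^2/4$.

To find $E_2$, put $k=\pi/3$ and $\mathcal I[\psi]=\int(|\psi'|^2-k^2|\psi|^2)$. Let $f$ be supported in $[0,2]$, and let $\lambda\ge0$. We claim that $\mathcal I[c_1f+c_2f(\cdot-\lambda)]\ge0$.

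This expression is a Hermitian form in $(c_1,c_2)$ with equal nonnegative diagonal entries. It therefore suffices to treat $c_1=1$ and $c_2=c$ with $|c|=1$. If $\lambda\le1$, the support has length at most 3 and Wirtinger's inequality applies. If $\lambda\ge2$, the two terms do not overlap and the claim is immediate.

Now let $1<\lambda<2$, and put $s=2-\lambda$, $\alpha=f(s)$, and $\beta=f(\lambda)$. At the points $0,s,\lambda,2,2\lambda,2+\lambda$, the function $\psi$ takes the values $0,\alpha,\beta,c\alpha,c\beta,0$. The five intervals between these points have lengths $s,\,2-2s,\,s,\,2-2s,\,s$.

On an interval of length $L<\pi/k$ with end values $z_0,z_1$, the functional $\mathcal I$ is minimized by the solution of $\psi''=-k^2\psi$. The minimum is

$$
\frac{k\left[(|z_0|^2+|z_1|^2)\cos kL-2\,\mathrm{Re}(z_0^*z_1)\right]}{\sin kL}\ \ge\ -k\tan\frac{kL}{2}\,(|z_0|^2+|z_1|^2).\tag{14}
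$$

We use the left side on the two outer intervals and the right side on the three inner ones. This gives

$$
\begin{aligned}
\mathcal I[\psi]&\ge k(|\alpha|^2+|\beta|^2)\left[\cot ks-\tan\frac{ks}2-2\tan k(1-s)\right]\\
&=k(|\alpha|^2+|\beta|^2)\,\frac{2\cos k-\cos k(1-s)}{\sin ks\,\cos k(1-s)}\ \ge\ 0,
\end{aligned}\tag{15}
$$

because $2\cos k=1$. Hence $E_2\ge\pi^2/9$. Equality is attained by

$$
f(z)=\sin\frac{\pi(1-|z|)}3\quad(|z|\le1),\qquad f(z+\tfrac12)+f(z-\tfrac12)=\cos\frac{\pi z}3\quad(|z|\le\tfrac32).\tag{16}
$$

This proves Eq. (12).

The optimal scheme uses a pointer approximating the profile $f(X/\sqrt{2N})$, the coupling $\Gamma=\sqrt N$, and $|\psi_i\rangle=|\psi_f\rangle=|H\rangle$. Its weak value is zero, so anomalous weak values are not needed to reach the optimum. Its squeezing parameter $Q_2$ tends to the absolute minimum $-1/4$.

For general $d$ we have $\pi^2/(4d^2)\le E_d\le\pi^2/(d+1)^2$. The lower bound is Wirtinger's inequality. For the upper bound take $k=\pi/(d+1)$ and $f(z)=\sin k(1-|z|)$. Then $\sum_{j=1}^d\sin(kj)f(z-j)=\sin k\,\sin kz$ on $[0,d+1]$.

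## V. Effects of the number of outcomes

We now fix the pointer order and enlarge the measured system.

**Result 3.** *Let $\kappa_N=\lfloor(N+2)^2/4\rfloor$. For fixed $N\ge0$ and $d\to\infty$,*

$$
V_{N,d}=\frac{\ln d}{\kappa_N\,d^2}\left[1+O\!\left(\frac1{\sqrt{\ln d}}\right)\right],\qquad V^+_{N,d}=\frac{\ln d}{d^2}\left[1+O\!\left(\frac1{\sqrt{\ln d}}\right)\right].\tag{17}
$$

The lower bounds are proved in Appendix B. They allow arbitrary spectra and arbitrarily large weak values.

To attain them, let $\delta>0$ solve $\kappa_N\delta^2=2\ln d+(N+2)\delta$. Put $p_0=0$ for even $N$ and $p_0=\delta/2-1$ for odd $N$. With $y=(p-p_0)/\delta$, we choose the filter and the single-mode pointer polynomial

$$
K(p)\propto T(y)=\sum_{j=1}^d\sin\frac{\pi j}{d+1}\,e^{-2\pi ijy},\tag{18}
$$

$$
q(p)\propto r(y)=\prod_{k\in\mathcal Z}\left(1-\frac yk\right),\qquad\mathcal Z=\{-\lceil N/2\rceil,\dots,\lfloor N/2\rfloor\}\setminus\{0\}.\tag{19}
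$$

Appendix C shows that this scheme attains the first formula in Eq. (17). The second is attained by the Gaussian pointer. Equally spaced displacements were used in Refs. [8,11], and the sine weights are those of optimal phase states [15]. The new ingredient is the pointer (19).

The filter is a comb of peaks with period $\delta$ and width of order $\delta/d$. A smaller period narrows the wanted peak but brings its neighbors under the envelope of the pointer. Equation (19) places a nodal line on each of the $N$ nearest neighbors, which permits a period smaller by $\sqrt{\kappa_N}$. A one-handed pointer has only isolated zeros and cannot do this.

The gain over a Gaussian pointer is $\kappa_N=2,4,6,9$ for $N=1,2,3,4$. In particular, adding the $l=-1$ mode to the pointer of Ref. [5] halves the optimal variance at large $d$. For even $N$, the higher modes in Eq. (19) have total weight only $O(\ln^{-2}d)$, yet they produce the full gain.

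The filter (18) is a monomial times a polynomial of degree $d-1$ in $e^{-2\pi iy}$. Up to an overall displacement, it factors into $d-1$ filters of the form (4) with a common $\Gamma$. Equation (17) is therefore also the optimum for $d-1$ successive polarization measurements of equal strength.

Finally, Appendix B allows complex exponents in $K$. The case $N=0$ thus covers every quadrature of every superposition of $d$ coherent states. The minimal variances tabulated in Ref. [10] are asymptotic to $\ln d/d^2$.

## VI. Signal-to-noise ratio

To include the cost of postselection, we use the prepared pointer to detect a small beam tilt $\hat P\to\hat P+\varepsilon$. This signal differs from that of Ref. [5], which is the shift caused by the coupling itself. With $n$ input photons the SNR is $\sqrt{nP_s}\,|\varepsilon|/\Delta P$. Relative to the best unmeasured pointer of the same order, it changes by

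$$
\chi=\sqrt{P_s\,V_{N,1}/V}.\tag{20}
$$

For the scheme (16), $\|\psi\|^2=3/2$ and $\|f\|^2=1-3\sqrt3/(4\pi)$. As $N\to\infty$,

$$
P_s\to\frac{\|\psi\|^2}{4\|f\|^2}=\frac{3\pi}{8\pi-6\sqrt3}\approx0.64,\qquad\chi\to\tfrac32\sqrt{P_s}\approx1.20.\tag{21}
$$

For any scheme $|K|\le1$, so the final density is at most $\|\rho\|_\infty/P_s$. A density bounded by $M$ has variance at least $1/(12M^2)$. Therefore

$$
P_s\le\|\rho\|_\infty\sqrt{6V},\qquad\|\rho\|_\infty\le\sqrt{2N+2},\tag{22}
$$

where the second bound is shown in Appendix A.

For even $N$, implement Eq. (18) with one $d$-outcome observable. Appendix C gives

$$
P_s=\frac{\pi^{3/2}}{4\sqrt2}\sqrt V\,[1+o(1)].\tag{23}
$$

Equations (17), (22), and (23) show that, for every fixed $N$, the largest $\chi$ has the exact order $d^{1/2}(\ln d)^{-1/4}$.

## VII. Conclusion and outlooks

We have found sharp limits on the squeezing that postselected von Neumann measurements can extract from OAM superpositions. One-handed superpositions gain at most 3 dB over a Gaussian pointer. With all modes up to a large order $N$, one polarization measurement improves the best pointer by the factor $9/4$. For many outcomes, a pointer of order $N$ improves on the Gaussian pointer by the factor $\lfloor(N+2)^2/4\rfloor$.

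These statements concern the coupled quadrature of a lossless pointer, and Results 2 and 3 are asymptotic. We have not determined $E_d$ for $d\ge3$, nor the optimum when $N$ and $d$ grow together. It would also be useful to know how much of the gain survives when the nodal lines are imperfectly placed.

## Appendix A: Limit of high mode order

We prove Eq. (13). Constants may depend on $d$, on $\epsilon$, and on the test function $f$. We use the Turán–Nazarov inequality [16]: for $K$ as in Eq. (3), an interval $I$, and a set $U\subset I$ of positive measure,

$$
\sup_I|K|\le\left(C|I|/|U|\right)^{d-1}\sup_U|K|.\tag{A1}
$$

*Lower bound.* Let $\phi$ be a normalized single-mode state with at most $N$ quanta. The ladder operators give

$$
\|\hat X^m\hat P^j\phi\|\le[2(N+m+j)]^{(m+j)/2}.\tag{A2}
$$

Fix $\epsilon>0$ and put $L=(1+\epsilon)\sqrt{2N}$. Taking $m=\lfloor\epsilon N\rfloor-d$ shows that, for $j\le d$ and large $N$, the norm of $\hat P^j\phi$ on $|X|>L$ is at most $e^{-cN}$.

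Let $\phi_c$ be $\phi$ multiplied by a smooth cutoff that equals one on $[-L,L]$ and vanishes outside $[-L-1,L+1]$. Normalize $\sup_{[-1,1]}|K|=1$. By Eq. (A1), $|K(p)|\le C(1+|p|)^{d-1}$, so

$$
\|(1+|\hat P|)K(\hat P)(\phi-\phi_c)\|\le Ce^{-cN}.\tag{A3}
$$

We must compare this error with $\|K(\hat P)\phi\|$. The momentum density of $\phi$ is at most $\|\phi\|\|\hat X\phi\|\le\sqrt{2N+2}$. This bound passes to mixtures, as used in Eq. (22).

By Chebyshev's inequality, the interval $I=\{|p|\le2\sqrt{2N+2}\}$ carries probability at least $3/4$. For $d\ge2$, Eq. (A1) shows that the subset of $I$ where $|K|\le(c/N)^{d-1}$ has measure at most $Cc|I|/N$. For small $c$ this subset carries probability at most $1/4$. Hence $\|K(\hat P)\phi\|\ge c'N^{1-d}$, which is also trivially true for $d=1$.

It follows that the final mean momentum $\bar p$ is bounded by a power of $N$. Replacing $\phi$ by $\phi_c$ therefore changes the final second moment about $\bar p$ by an exponentially small amount.

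The function $e^{-i\bar pX}K(\hat P)\phi_c$ is a combination of $d$ translates of one function supported in $[-L-1,L+1]$. Its second moment is thus at least $E_d/(L+1)^2$. This gives $\liminf NV_{N,d}\ge E_d/(1+\epsilon)^2$ for every $\epsilon>0$.

*Upper bound.* By density, we may take $f$ in Eq. (13) smooth and compactly supported in $(-1,1)$. Put $\phi(X)=(2N)^{-1/4}f(X/\sqrt{2N})$.

The Hermite functions satisfy $\hat P^2h_n=(2n+1-X^2)h_n$. For $n>N$ we have $2n+1-X^2\ge cn$ on the support of $\phi$. Hence

$$
\langle h_n|\phi\rangle=\langle h_n|\mathcal D^2\phi\rangle,\qquad\mathcal D=\hat P^2(2n+1-X^2)^{-1}.
$$

In the variable $X/\sqrt{2N}$, each application of $\mathcal D$ produces a factor $O(1/(nN))$. Thus $|\langle h_n|\phi\rangle|\le C(nN)^{-2}$, and truncation to $N$ quanta changes $\phi$ and $\hat P\phi$ by $O(N^{-3})$.

Apply the filter with coefficients $c_j$ and shifts $\sqrt{2N}\lambda_j$ to the truncated state. Then $2N\langle\hat P^2\rangle\to\int|\psi'|^2/\int|\psi|^2$, which completes the proof.

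## Appendix B: Lower bound for many outcomes

We write $\tilde u(X)=\int u(x)e^{ixX}dx$ and $\ell=\ln d$. Constants depend only on $N$.

The main step is the following lemma. It uses the classical annihilating filter of Prony [17]. Translation invariance of exponential sums also underlies the pointwise bounds of Ref. [18] and the rank bounds of Ref. [12].

**Lemma.** *Let $f(x)=\sum_{j=1}^dc_je^{\zeta_jx}$ with complex $\zeta_j$ and $d\ge2$. Let an interval $J$ be flanked by two adjacent intervals $J_\pm$ of length $\omega+1$, all contained in $[-R,R]$, with $1\le\omega\le R$. Put $u=f\mathbf 1_J$ and $n=f\mathbf 1_{J_+\cup J_-}$. Let $q$ have degree at most $N$, with coefficients whose moduli sum to at most $q_*$. Then there is a set $U$ of measure at most $2\pi d/\omega$ such that*

$$
\|\widetilde{qu}\|_{L^2(\mathbb R\setminus U)}\le Cq_*(R\ell)^{N+1}\|\tilde n\|.\tag{B1}
$$

*Proof.* Define

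$$
M(X)=\int\frac{|\tilde n(X')|\,dX'}{1+(X-X')^2},\qquad U=\{X:|\widetilde{qu}(X)|>C_0q_*(R\ell)^{N+1}M(X)\}.
$$

Since $\|M\|\le\pi\|\tilde n\|$, Eq. (B1) holds. It remains to bound $|U|$ for a large enough constant $C_0$.

Suppose $|U|>2\pi d/\omega$. Averaging over offsets shows that some lattice of spacing $2\pi/\omega$ contains $d+1$ points $X_0,\dots,X_d$ of $U$. Put

$$
k(s)=\frac{\mathbf 1_{|s|\le\omega/2}}{\omega}\sum_{m=0}^d\beta_me^{-iX_ms},\qquad\tilde k(Z)=\sum_{m=0}^d\beta_m\frac{\sin[\omega(Z-X_m)/2]}{\omega(Z-X_m)/2}.
$$

The $d$ linear conditions $\int k(s)e^{-\zeta_js}ds=0$ have a nonzero solution $\beta$, and they imply $k*f=0$. Normalize $\max_m|\beta_m|=1$. Then $|\tilde k(X_*)|=1$ at one of the chosen points $X_*\in U$.

In the strip $|\mathrm{Im}\,Z|\le1/\omega$, summing a harmonic series gives $|\tilde k(Z)|\le D=C\ell$. By Cauchy's estimate, $|\tilde k|\ge1/2$ on the disk $|Z-X_*|\le r=1/(4RD)$.

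Write $J=[\alpha,\beta]$. Let $\xi$ be the trapezoid that equals one on $[\alpha-\omega/2,\beta+\omega/2]$ and falls to zero over a distance 1 on each side. On the support of $\xi$, the identity $k*f=0$ reads $k*u=-k*n$. Moreover, $\xi=1$ on the support of $k*u$. Hence $k*u=-\xi\cdot(k*n)$ everywhere, and for complex $Z$,

$$
\tilde k(Z)\tilde u(Z)=-\frac1{2\pi}\int\tilde\xi(Z-X)\,\tilde k(X)\,\tilde n(X)\,dX.\tag{B2}
$$

The derivative $\xi''$ consists of four unit point masses in $[-R,R]$. Thus $|\tilde\xi(Z)|\le CR/(1+|Z|^2)$ for $|\mathrm{Im}\,Z|\le1/R$. Equation (B2) now gives $|\tilde u|\le CRD\,M(X_*)$ on the disk.

Since $\widetilde{qu}=q(-i\partial)\tilde u$, a second use of Cauchy's estimate yields

$$
|\widetilde{qu}(X_*)|\le Cq_*r^{-N}RD\,M(X_*)\le Cq_*(R\ell)^{N+1}M(X_*).
$$

For $C_0>C$ this contradicts $X_*\in U$. ∎

We now derive the lower bounds in Eq. (17). By Eq. (6), a single-mode pointer suffices. Shift the final mean momentum to zero. The normalized final wave function becomes

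$$
G(x)=q(x)f_0(x)e^{-x^2/2},\tag{B3}
$$

where $\deg q\le N$ and $f_0$ is a sum of $d$ complex exponentials. Put $v=\|xG\|^2=V/2$. We may assume $v\le\ell/d^2$, since otherwise there is nothing to prove. For large $d$, define

$$
\kappa_Nb^2=2\ell-(4N+10)\ln\ell,\qquad\omega=b-3,\qquad R=(N+1)b.\tag{B4}
$$

*Step 1: two intervals without nodes.* Let $N_+$ and $N_-$ count the roots of $q$ with positive and negative real part. Among the intervals $(mb,(m+1)b)$ with $0\le m\le N_+$, at least one contains the real part of no root. Call it $(B-b,B)$. Choose $(-A,-A+b)$ in the same way on the negative side. Then $b\le A,B\le R$ and

$$
AB\le(N_++1)(N_-+1)b^2\le\kappa_Nb^2.\tag{B5}
$$

Put $J_+=[B-b+1,B-1]$ and $J_-=[-A+1,-A+b-1]$, and let $J$ be the interval between them. Every point of $J_\pm$ is at distance at least 1 from the origin and from all roots.

Rescale $q$ and $f_0$ so that the minimum of $|q|$ on $J_+\cup J_-$ is 1, attained at $x_0$. In terms of the roots $t_j$,

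$$
q(x)=q(x_0)\prod_j\left[1+\frac{x-x_0}{x_0-t_j}\right],
$$

so we may take $q_*=(R+2)^N$.

*Step 2: removing the Gaussian.* Put $\mu=(B-A)/2$ and $f=f_0e^{-\mu x}$, which is again a sum of $d$ exponentials. Then $qf=Ge^{w/2}$, where

$$
w(x)=x^2-2\mu x=AB+(x+A)(x-B).
$$

On $[-A,B]$ we have $w\le AB$ and $|e^{w/2}-1|\le R|x|e^{AB/2}$. Outside $J$ we have $|x|\ge1$. With $u$ and $n$ as in the Lemma, it follows that

$$
\|n\|\le\eta,\qquad\|qu-G\|\le R\eta,\qquad\eta\equiv\sqrt v\,e^{AB/2}\le\ell^{-2N-9/2}.\tag{B6}
$$

The prefactor in Eq. (B1) is $O(\ell^{2N+3/2})$. The normalized function $\psi=\tilde G/\sqrt{2\pi}$ therefore has norm $\tau=O(\ell^{-3})$ outside a set of measure at most $S=2\pi d/\omega$.

*Step 3: Wirtinger's inequality.* Put $t=1/(\ell\sqrt S)$ and $\psi_t=\max(|\psi|-t,0)$. The open set where $\psi_t\ne0$ has measure at most $S+\tau^2/t^2=S[1+O(\ell^{-4})]$. Also $\|\psi_t\|\ge1-t\sqrt S-\tau$ and $\|\psi_t'\|^2\le\|\psi'\|^2=v$. Hence

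$$
V=2v\ge\frac{2\pi^2}{S^2}[1-O(1/\ell)]=\frac{\omega^2}{2d^2}[1-O(1/\ell)]=\frac{\ell}{\kappa_Nd^2}[1-O(\ell^{-1/2})].\tag{B7}
$$

*One-handed pointers.* Here $\rho(p)=\Omega(p)e^{-p^2}$, where

$$
\Omega(p)=\int|q_0(p+is)|^2e^{-s^2}ds
$$

for a polynomial $q_0$ of degree at most $N$. Each derivative $\Omega^{(j)}(p)$ is a fixed Hermitian form in the shifted polynomial $q_0(p+\cdot)$, and $\Omega(p)$ itself is a positive definite one. Hence $|\Omega^{(j)}(p)|\le C\Omega(p)$ for all $j\le2N$, uniformly in $q_0$ and in real $p$.

By Taylor's formula, $\Omega$ has no zero within a distance $c>0$ of the real axis. Write $\Omega=|q|^2$ on that axis, with $\deg q\le N$. The final density again has the form $|G|^2$ of Eq. (B3). In Step 1 we may now take $A=B=b$, with $q_*=O(R^N)$. The proof then applies with $\kappa_N$ replaced by 1.

## Appendix C: The attaining scheme for many outcomes

Put $\vartheta=\pi/(d+1)$. Summing Eq. (18) gives

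$$
\mathcal T(y)\equiv\frac{2|T(y)|^2}{d+1}=\frac2{d+1}\,\frac{\sin^2\vartheta\,\cos^2[\pi(d+1)y]}{(\cos2\pi y-\cos\vartheta)^2}.\tag{C1}
$$

By Parseval's identity, the integrals over one period are

$$
\int\mathcal T\,dy=1,\qquad\int\sin^2(\pi y)\,\mathcal T\,dy=\sin^2(\vartheta/2).\tag{C2}
$$

The final density of $y$ is proportional to $\mathcal TW$, where

$$
W(y)=r(y)^2e^{-h(y)},\qquad h(y)=\delta^2y^2+2\delta p_0y.
$$

At integers, $h(k)=\delta^2k^2$ for even $N$ and $h(k)=\delta^2k(k+1)-2\delta k$ for odd $N$. For large $d$, the definition of $\delta$ gives

$$
h(k)\ge2\delta\quad(k\in\mathcal Z),\qquad h(k)\ge2\ell+\delta\quad(k\notin\mathcal Z\cup\{0\}).\tag{C3}
$$

Beyond $\mathcal Z$, each further step outward increases $h(k)$ by at least $\delta^2$.

Call $|y-k|\le\ell^{-2}$ the $k$th core. On it, $h(y)=h(k)+O((1+|k|)/\ell)$. The integral $\int y^2\mathcal TW\,dy$ has four parts.

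1. Outside all cores, Eq. (C1) gives $\mathcal T\le Cd^{-3}\ell^8$. Also $\int y^2W\,dy\le Ce^{p_0^2}\le d^{1/4+o(1)}$, because $\kappa_N\ge2$ for odd $N$. This part is $O(d^{-5/2})$.
2. On the core $k=0$, $W=1+O(1/\ell)$. By Eq. (C2), this core has mass $1+O(1/\ell)$ and contributes at most $[1+O(1/\ell)]/(4d^2)$.
3. On a core with $k\in\mathcal Z$, $W\le C(y-k)^2e^{-2\delta}$. By Eq. (C2), these cores contribute $O(d^{-2}e^{-2\delta})$.
4. By Eq. (C3), the remaining cores together contribute $O(d^{-2}e^{-\delta})$.

Since $\delta^2=(2\ell/\kappa_N)[1+O(\ell^{-1/2})]$, we obtain

$$
V\le2\delta^2\langle y^2\rangle\le\frac{\delta^2}{2d^2}[1+O(1/\ell)]=\frac{\ell}{\kappa_Nd^2}[1+O(\ell^{-1/2})].\tag{C4}
$$

The mass outside the central core is at most $\ell^4\int y^2\mathcal TW\,dy=o(1)$. For even $N$ we have $\rho(p)=W(p/\delta)/Z$ with $Z\to\sqrt\pi$. The sine weights in Eq. (18) sum to $\cot(\vartheta/2)$. Therefore

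$$
P_s=\frac{(d+1)\,\delta}{2\sqrt\pi\cot^2(\vartheta/2)}[1+o(1)]=\frac{\pi^{3/2}\delta}{8d}[1+o(1)].\tag{C5}
$$

Equations (B7) and (C4) give $V=\delta^2[1+o(1)]/(2d^2)$, and Eq. (23) follows.

## References

[1] L. Allen, M. W. Beijersbergen, R. J. C. Spreeuw, and J. P. Woerdman, Phys. Rev. A **45**, 8185 (1992).

[2] A. Vaziri, G. Weihs, and A. Zeilinger, J. Opt. B **4**, S47 (2002).

[3] Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. **60**, 1351 (1988).

[4] Y. Turek, H. Kobayashi, T. Akutsu, C.-P. Sun, and Y. Shikano, New J. Phys. **17**, 083029 (2015).

[5] J. Yuanbek, Y.-F. Ren, and Y. Turek, arXiv:2411.14210.

[6] J. Yuanbek, Z. A. Bekele, and Z.-q. Liu, arXiv:2610.08438.

[7] *Roles of multiphoton-added cat states in postselected quantum measurements*, arXiv:2612.33873.

[8] J. Janszky, P. Domokos, S. Szabó, and P. Adam, Phys. Rev. A **51**, 4191 (1995).

[9] W. Schleich, M. Pernigo, and F. Le Kien, Phys. Rev. A **44**, 2172 (1991); H. Prakash and P. Kumar, Physica A **319**, 305 (2003).

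[10] M. Mraz, J. Sperling, W. Vogel, and B. Hage, Phys. Rev. A **90**, 033812 (2014).

[11] J. Hastrup, K. Park, R. Filip, and U. L. Andersen, Phys. Rev. Lett. **126**, 153602 (2021).

[12] F. Cottier and U. Chabaud, arXiv:2604.00766.

[13] P. Figurny, A. Orłowski, and K. Wódkiewicz, Phys. Rev. A **47**, 5151 (1993).

[14] E. Pisanty and E. Nahmad-Achar, arXiv:1109.5724; E. Devibala and A. Basherrudin Mahmud Ahmed, arXiv:2412.19164.

[15] G. S. Summy and D. T. Pegg, Opt. Commun. **77**, 75 (1990); D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000).

[16] F. L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994).

[17] M. Vetterli, P. Marziliano, and T. Blu, IEEE Trans. Signal Process. **50**, 1417 (2002).

[18] T. Erdélyi, C. Musco, and C. Musco, arXiv:2006.07340.
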